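# Polynomial equations over partial dynamical systems by binary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau, Riva, Rolland and Voge proved that solving a univariate equation $P(X)=B$ over partial finite dynamical systems reduces in polynomial time to solving one such equation over total systems. They also proved that it takes polynomial time outright when the coefficients are forests. Their proof relies on earlier algorithms for division, roots and polynomial equations over trees, and on a theorem relating infinite trees to their truncations. We give a short proof that uses none of these results. The main observation is that the relevant polynomials are strictly increasing for the usual lexicographic order on rooted trees, so the unknown tree can be found by binary search. We also include short proofs of their characterisations of injective polynomials and of primes.

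## 1. Results and background

A *system* is a finite digraph, up to isomorphism, in which each vertex $x$ has at most one out-neighbour $f(x)$. Loops are allowed. The sum of systems is their disjoint union. Their product is the direct product: $f(x,y)=(f(x),f(y))$, defined when both coordinates are. These operations make systems a commutative semiring [1, 2]. We write $|X|$ for the number of vertices and $C_\ell$ for the cycle of length $\ell$, so $C_1$ is the unit.

A system is *total* if $f$ is defined everywhere, and a *forest* if it has no cycle. Every system splits as $X=T(X)+F(X)$, with $T(X)$ total and $F(X)$ a forest. The vertices of $T(X)$ are those on which $f$ can be iterated forever, so $T$ is a semiring homomorphism.

Let $P(X)=\sum_{i=0}^m A_iX^i$, where $A_i\ne0$ for some $i\ge1$. We compare the equation

$$P(X)=B \tag{1}$$

with the total equation

$$\sum_i T(A_i)\,Y^i=T(B),\qquad Y\text{ total}. \tag{2}$$

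The input consists of $B$ and the nonzero terms of $P$. Systems are given as digraphs, and exponents may be written in binary. To *solve* an equation is to output a solution or report that none exists.

The main theorem of [1], which collects the results of its Section 3, is the following.

**Theorem 1.**

**(a)** *Suppose some $A_i$ with $i\ge1$ has a cycle. In polynomial time one can either conclude that (1) has no solution, or compute a forest $H$ such that the solutions of (1) are exactly the systems $H+Y$ with $Y$ a solution of (2).*

**(b)** *Suppose every $A_i$ with $i\ge1$ is a forest. Then (1) can be solved in polynomial time. The same holds if $X$ is required to be a forest.*

Thus (1) can be solved with at most one call to a solver for (2). Conversely, if $B$ and all the $A_i$ are total, then $T$ maps any solution of (1) to a total solution. In particular, *division $AX=B$ can be solved in polynomial time for partial systems if and only if it can for total systems.*

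The other two results announced in [1] are proved in Section 5.

**Theorem 2.** *A polynomial over systems is injective if and only if some coefficient $A_i$ with $i\ge1$ has a fixed point.*

**Theorem 3.** *The only prime system is $\varrho$, the single vertex with no arc.*

### Previous proofs

The only proof of Theorem 1 that I know is the one in [1]. It rests on the following chain of results.

- Naquin and Gadouleau [3] introduced unrolls, which are forests of infinite trees of preimages. They gave an order on trees compatible with the levelwise product, and an algorithm for tree division.
- Doré, Perrot, Porreca, Riva and Rolland [4] gave an algorithm for roots of forests.
- Porreca and Rolland [5, 6] built on these to solve polynomial equations over finite forests, one tree of the solution at a time. They also showed that solutions at a sufficiently large depth lift to infinite unrolls.
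- The authors of [1] extended unrolls to partial systems and applied both results of [6]. They rebuild a system from a truncated unroll by repeatedly gluing trees, and obtain forests by a further procedure that swaps arcs to remove cycles.

For total systems, Theorem 2 is proved in [5, 6]. As noted in [6], its sufficiency part goes back to Lovász [7, 8].

### What is new

The contribution is a self-contained proof of Theorem 1, with three simplifications.

1. **Binary search replaces the three tree algorithms.** One induction (Lemma 4) shows that polynomials with a tall enough coefficient are strictly increasing. This gives both uniqueness and the algorithm (Proposition 5). We never divide trees or extract their roots.
2. **Only finite trees occur.** No lifting theorem is needed, because a forest is recovered from its truncated unroll by one subtraction (Lemma 6).
3. **Systems are rebuilt in one pass.** A greedy rule avoids creating cycles, so none has to be removed (Lemma 7).

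Part (a) is also slightly stronger than in [1], where the description of the solutions assumes that (1) is solvable. As stated here, it reduces the decision and counting problems for (1) to those for (2) as well.

The levelwise product is from [3]. The map $U_d$ below is the truncated unroll of [1], and the two criteria in the proof of Lemma 7 are essentially those of [1]. The order on trees is the classical nested multiset order [9], written with the usual parenthesis codes.

## 2. Equations over trees

### The semiring

Trees are finite, rooted, and taken up to isomorphism. Write $h(t)$ for the height of $t$. Write $t|_k$ for $t$ *cut at depth $k$*, that is, with all deeper vertices deleted. The *branches* of $t$ are the subtrees rooted at the children of its root.

A tree is determined by the multiset of its branches $t_1,\dots,t_k$, and we write
$$t=[t_1]+\dots+[t_k].$$
So the sum of two trees identifies their roots, and $0$ is the one-vertex tree.

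The product $st$ has as vertices the pairs of vertices of equal depth, with parents taken coordinatewise. It distributes over sums, and
$$[s][t]=[st],\qquad h(st)=\min(h(s),h(t)),\qquad st=(s|_k)\,t\ \text{ if } h(t)\le k .$$

The trees of height at most $d$ form a commutative semiring $R_d$, whose unit is the path of height $d$. For $1\le j\le d$, the number $n_j(t)$ of vertices at depth $j$ is a homomorphism $R_d\to\mathbb N$. Differences of trees are taken in the ring of integer combinations of the symbols $[w]$.

### The order

Traverse a tree depth first, writing 1 on entering a vertex and 0 on leaving it for good. Call the result a *word* of the tree. A word determines the tree, and no word is a proper prefix of another. The *code* $c(t)$ is the lexicographically largest word of $t$. Hence
$$c(t)=1\,c(t_1)\cdots c(t_k)\,0,\qquad\text{where } c(t_1)\ge\dots\ge c(t_k),$$
and codes can be computed in polynomial time by sorting.

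Put $s<t$ if $c(s)<c(t)$. This total order has three properties.

- **(O1)** $s<t$ if and only if the *leading term* of $t-s$, meaning the term $[w]$ with $w$ largest, has a positive coefficient. Indeed, comparing codes compares the sorted lists of branches lexicographically.
- **(O2)** If $h(s)<h(t)$, then $s<t$. Indeed, $c(t)$ begins with exactly $h(t)+1$ ones.
- **(O3)** Adding a leaf makes a tree larger. Indeed, insert 10 into the old code just before the 0 of the leaf's parent. This gives a word of the new tree that is larger than the old code.

**Lemma 4.** *If $s<t$ and $h(u)\ge h(t)$, then $us<ut$.*

*Proof.* Use induction on $h(t)$. There is nothing to prove for $h(t)=0$, since $0$ is the least tree.

Let $[w]$ be the leading term of $t-s$, and let $k=h(w)$. By (O1), $w$ is a branch of $t$, so $k<h(t)\le h(u)$. By (O2), every term $[w']$ of $t-s$ has $h(w')\le k$. We may therefore cut every branch of $u$ at depth $k$ without changing $u(t-s)$. After this, the largest branch $v$ of $u$ has height exactly $k$.

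The product $u(t-s)$ expands into terms $[v'w']$ with $v'\le v$ and $w'\le w$. Suppose $(v',w')\ne(v,w)$. If $v'$ or $w'$ has height less than $k$, then $v'w'<vw$ by (O2). Otherwise all four trees have height $k$, and induction gives
$$v'w'\le v'w\le vw,$$
with at least one inequality strict.

So the leading term of $ut-us$ is $[vw]$, and its coefficient is positive. Apply (O1). ∎

**Proposition 5.** *Let $d\ge1$, and let $p(z)=\sum_i a_iz^i$ be a polynomial over $R_d$ with $h(a_r)=d$ for some $r\ge1$. Then $p$ is strictly increasing on $R_d$. For $b\in R_d$, the equation $p(z)=b$ has at most one solution in $R_d$ and can be solved in polynomial time.*

*Proof.* **Monotonicity.** If $s<t$ in $R_d$, then
$$p(t)-p(s)=ut-us,\qquad u=\sum_{i\ge1}a_i\,(t^{i-1}+t^{i-2}s+\dots+s^{i-1}).$$
The summand $a_rt^{r-1}$ shows that $h(u)\ge h(t)$. Lemma 4 and (O1) give $p(s)<p(t)$. In particular, solutions are unique.

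**Binary search.** Suppose $p(z)=b$. We find $c(z)$ bit by bit, starting from its first bit 1 and stopping when there are as many zeros as ones. Given a proper prefix $q$ of $c(z)$, let $y$ be the tree with word $q\,1\,0\cdots0$, using as many zeros as needed. We claim that the next bit of $c(z)$ is 1 if and only if

$$h(y)\le d,\qquad |p(y)|\le|b|,\qquad p(y)\le b. \tag{3}$$

If the next bit is 1, then $y$ is the subtree of $z$ formed by the vertices entered so far. So $h(y)\le d$, and $n_j(y)\le n_j(z)$ for all $j$, which gives $|p(y)|\le|b|$. Also $y\le z$ by (O3), so $p(y)\le b$.

If the next bit is 0, then $c(y)\ge q10\cdots0>c(z)$, so $y>z$. Hence either $h(y)>d$ or $p(y)>b$. This proves the claim.

**Running time.** Test the conditions of (3) in order. The second is an integer inequality, since
$$|p(y)|=1+\sum_{j=1}^d\sum_i n_j(a_i)\,n_j(y)^i ;$$
we skip zero terms and stop as soon as a value exceeds $|b|$. If it holds, we build each term $a_iy^i=a_i\,(y|_{h(a_i)})^i$ by repeated squaring. Counting vertices by depth shows that no intermediate power has more than $|b|$ vertices. We then compare the codes of $p(y)$ and $b$. So each bit takes polynomial time.

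Finally, $n_j(z)\le n_j(a_r)\,n_j(z)^r\le n_j(b)$, so $c(z)$ has at most $2|b|$ bits. On an arbitrary input, run the search for at most $2|b|$ steps and check its output, again testing sizes first. ∎

## 3. Passing between systems and trees

For a vertex $x$ of a system $X$, define its tree of preimages to depth $k$ by
$$t_0(x)=0,\qquad t_{k+1}(x)=\sum_{f(y)=x}[t_k(y)].$$
For $j\le k$, the vertices at depth $j$ of $t_k(x)$ correspond to the elements of $f^{-j}(x)$. Put
$$U_d(X)=\sum_{x\in X}[t_d(x)]\ \in R_{d+1}.$$

This tree has $|X|$ branches and at most $1+(d+1)|X|$ vertices. It has height $d+1$ if $X$ has a walk with $d$ arcs.

In a product, $f^{-j}(x,y)=f^{-j}(x)\times f^{-j}(y)$, so $t_d(x,y)=t_d(x)\,t_d(y)$. Hence **$U_d$ is a semiring homomorphism** from systems to $R_{d+1}$.

The *height* of a forest is the largest number of arcs on a directed path.

**Lemma 6.** *The map $U_d$ is injective on forests of height at most $d$. Given $z$, one can find such a forest $H$ with $U_d(H)=z$, or report that there is none, in polynomial time.*

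*Proof.* In such a forest, $t_d(x)$ is the whole subtree rooted at $x$, so $t_d(x)=\sum_{f(y)=x}[t_d(y)]$. Summing over $x$ gives
$$\sum_{x\text{ a root}}[t_d(x)]=\sum_x[t_d(x)]-\sum_x t_d(x).$$
The left side lists the components of $H$. The right side is $z$ minus the sum of its branches. So there is at most one candidate for $H$, which we compute and check. ∎

The next lemma is needed only for part (b) of Theorem 1.

**Lemma 7.** *Given $z\in R_{d+1}$, the equation $U_d(X)=z$ can be solved in polynomial time, both over systems and over forests of arbitrary height.*

*Proof.* Write $z=\sum_{x\in V}[\tau_x]$. We seek a partial map $f$ on $V$ with $t_d(x)=\tau_x$ for all $x$. If $d=0$, take $f$ nowhere defined. For $d\ge1$, the requirement is equivalent to

$$\tau_x=\sum_{f(y)=x}\big[\tau_y|_{d-1}\big]\quad\text{for all }x. \tag{4}$$

Indeed, (4) is necessary by the definition of $t_d$. Conversely, (4) gives $t_k(x)=\tau_x|_k$ for $k=0,\dots,d$, by induction on $k$.

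**Systems.** Give each vertex $y$ the *colour* $\tau_y|_{d-1}$. Give each vertex $x$ one *slot* of colour $w$ for each branch $w$ of $\tau_x$, with multiplicity. Solving (4) means filling all slots with distinct vertices of the matching colours, where putting $y$ in a slot of $x$ sets $f(y)=x$. This is possible exactly when every colour has at least as many vertices as slots, and then any filling works. Assume from now on that this condition holds.

**Forests.** Call a colour *spare* if it has more vertices than slots. Draw an arrow $\gamma\to\gamma'$ if a slot of colour $\gamma$ belongs to a vertex of colour $\gamma'$. We show that an acyclic filling exists if and only if every colour that occurs has a path, possibly of length zero, to a spare colour.

For necessity, follow $f$ from any vertex to a root. The root fills no slot, so its colour is spare.

For sufficiency, treat the colours in order of decreasing distance to the set of spare colours. Fill the slots of the current colour $\gamma$ one at a time. If $\gamma$ is not spare, keep for last a slot whose owner's colour is at smaller distance.

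We keep the arcs chosen so far acyclic. They then form a forest whose roots are the unused vertices. To fill a slot of $x$, we may take any unused vertex of colour $\gamma$ other than the root of the tree containing $x$. This is possible if two unused vertices of colour $\gamma$ remain. If only one remains, then $\gamma$ is not spare and this is its last slot. In that case the colour of $x$ has not been treated yet. So $x$ is itself a root, of a colour other than $\gamma$, and the remaining vertex can be used. ∎

Prescribed neighbourhood trees in undirected graphs are studied by Bordenave and Coste [10]. Keeping one slot for last is in the spirit of the last-exit rule for Euler tours [11].

## 4. Proof of Theorem 1

Isomorphism of connected systems can be tested in polynomial time: compare the codes of the trees, up to rotation around the cycle if there is one. So we can remove the components of $A_0$ from $B$. If this fails, (1) has no solution. Otherwise the solutions of (1) and (2) are unchanged, and we may assume $A_0=0$.

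**(a)** Let $d=|B|$ and $U=U_d$. Consider the two equations over $R_{d+1}$

$$\sum_i U(A_i)\,z^i=U(B), \tag{5}$$

$$\sum_i U(T(A_i))\,w^i=U(T(B)). \tag{6}$$

A cycle contains walks of every length, so Proposition 5 applies to both. Compute their unique solutions $z$ and $w$. Then use Lemma 6 to compute a forest $H$ of height at most $d$ with $U(H)=z-w$. If any of $z$, $w$, $H$ does not exist, report that (1) has no solution.

Suppose $X$ solves (1). Then $T(X)$ solves (2). Applying $U$ shows that $z=U(X)$ and $w=U(T(X))$, so $U(F(X))=z-w$. Counting vertices in (1) gives $|X|\le|B|=d$, so $F(X)$ has height at most $d$. Hence the algorithm succeeds, $H=F(X)$, and $X=H+T(X)$ has the stated form.

Conversely, suppose the algorithm returns $H$, and let $Y$ solve (2). Then $U(Y)$ solves (6), so $U(Y)=w$ and $U(H+Y)=z$. Therefore $B'=P(H+Y)$ satisfies
$$U(B')=U(B)\qquad\text{and}\qquad T(B')=T(B).$$
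The first equality gives $|B'|=|B|=d$, so $F(B')$ and $F(B)$ have height at most $d$. The two together give $U(F(B'))=U(F(B))$. By Lemma 6, $F(B')=F(B)$, and so $B'=B$.

**(b)** Let $d$ be the largest height of a nonzero $A_i$, and let $U=U_d$. A walk in $A_iX^i$ projects to a walk in $A_i$. So for every system $X$, the system $P(X)$ is a forest of height at most $d$. If $B$ is not such a forest, there is no solution.

Otherwise, by Lemma 6, $P(X)=B$ is equivalent to $U(P(X))=U(B)$. This says that $U(X)$ solves (5). By the choice of $d$, some $U(A_i)$ has height $d+1$, so Proposition 5 applies. If (5) has no solution, neither does (1). If its solution is $z$, then (1) is equivalent to $U(X)=z$. Lemma 7 solves this equation, over systems or over forests. ∎

## 5. Injective polynomials and primes

These proofs use no trees, and I claim no new idea in them. Sufficiency in Theorem 2 is Lovász's homomorphism-counting argument [7, 8]. The witness for necessity is essentially that of [3, Lemma 33] and [6], written in factored form. The proof of Theorem 3 condenses the one in [1].

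**Proof of Theorem 2.** Suppose $A_r$ has a fixed point for some $r\ge1$, and let $P(X)=P(Y)$. For a finite connected digraph $G$, the homomorphism count $\hom(G,\cdot)$ preserves sums and products. Also $\hom(G,A_r)\ge1$. Hence
$$n\mapsto\sum_i\hom(G,A_i)\,n^i$$
is strictly increasing on $\mathbb N$, and so $\hom(G,X)=\hom(G,Y)$. Multiplying over components extends this equality to all finite digraphs $G$.

Let $\operatorname{inj}$ count injective homomorphisms. Then $\hom(G,X)=\sum_\pi\operatorname{inj}(G/\pi,X)$, summed over the partitions $\pi$ of the vertex set of $G$. Induction on $|G|$ gives $\operatorname{inj}(G,X)=\operatorname{inj}(G,Y)$. Taking $G=X$ and $G=Y$ shows that each of these finite digraphs embeds in the other. So $X=Y$.

Now suppose no $A_i$ with $i\ge1$ has a fixed point. Let $L$ consist of $2$ and all cycle lengths in these coefficients, so $1\notin L$. Each component $K$ of these coefficients has, for some $\ell\in L$, a map $\varphi:K\to\mathbb Z/\ell$ that increases by 1 along every arc. (Take $\ell$ to be the length of its cycle, or $2$ if it is a tree.) The map $(x,j)\mapsto(x,j-\varphi(x))$ shows that $KC_\ell=\ell K$.

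In the ring of integer combinations of connected systems, write
$$\prod_{\ell\in L}(\ell-C_\ell)=X-Y,$$
where $X$ and $Y$ are sums of cycles. The number of fixed points is a ring homomorphism, and its value on the left side is $\prod_{\ell\in L}\ell\neq0$. So $X\ne Y$. Every $K$ annihilates one factor, so $A_i(X-Y)=0$ for all $i\ge1$. Since $X-Y$ divides $X^i-Y^i$, we get $P(X)=P(Y)$. ∎

**Proof of Theorem 3.** Recall that a prime is a nonzero non-unit that divides a factor whenever it divides a product.

For every system $K$ we have $K\varrho=|K|\varrho$. So the multiples of $\varrho$ are exactly the systems without arcs. The number of arcs is multiplicative, so $\varrho$ is prime.

The only other one-vertex system is the unit. Suppose $A$ is prime and has $n\ge2$ vertices. For $K=C_n$ and for $K=nC_1$ we have $A\varrho=K\varrho$. Since $A$ is too large to divide $\varrho$, it divides $K$. The cofactor has one vertex and an arc, so it is $C_1$. Thus $C_n=A=nC_1$, a contradiction. ∎
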